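\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\per}{\widetilde{n}}
\newcommand{\quasi}{\operatorname{quasi}}
\newcommand{\rad}{\operatorname{rad}}
\newcommand{\Res}{\operatorname*{Res}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\arraystretch}{1.3}

\begin{document}

\title[Roots of characteristic quasi-polynomials]
{The ``Riemann hypothesis'' for characteristic quasi-polynomials of Linial arrangements}
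\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The ``Riemann hypothesis'' of Postnikov and Stanley, now a theorem, says that the roots of the characteristic polynomial of an extended Linial arrangement lie on a vertical line. This polynomial is one constituent of the characteristic quasi-polynomial. We settle the same question for every constituent, every irreducible root system and every parameter in the range of the conjecture. The roots are simple and lie on the line, except for the even constituents in types $E_7$ and $E_8$ when the sum $m$ of the endpoints of the defining interval is divisible by $4$. In those cases every root lies off the line, at a distance of exact order $m^{-6}$. For simply laced root systems of rank at least three we also treat all other intervals containing at least two integers.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

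\subsection{Linial arrangements and their constituents}

Let $\Phi$ be a reduced irreducible root system of rank $\ell$, with positive roots $\Phi^+$, Coxeter number $h$ and coweight lattice $Z(\Phi)$. For integers $a\leq b$, let $\A_\Phi^{[a,b]}$ be the arrangement of the hyperplanes $(\alpha,x)=k$ with $\alpha\in\Phi^+$, $k\in\Z$ and $a\leq k\leq b$. By a theorem of Kamiya, Takemura and Terao \cite{ktt}, the number
\[
\#\{x\in Z(\Phi)/qZ(\Phi)\mid (\alpha,x)\not\equiv a,\dots,b \bmod q
\text{ for all }\alpha\in\Phi^+\}
\]
agrees for $q\gg0$ with a quasi-polynomial $\chi_{\quasi}(\A_\Phi^{[a,b]},q)$. For $r\in\Z$, we write $\chi_r(\A_\Phi^{[a,b]},t)$ for the polynomial that represents it on the class of $r$ modulo the period. These polynomials are the \emph{constituents}, and $\chi_1$ is the characteristic polynomial.

Postnikov and Stanley \cite[Conjecture 9.14]{ps} conjectured that if
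\begin{equation}\label{eq:range}
a\leq 1\leq b\quad\text{and}\quad a+b\geq1,
\end{equation}
then all roots of $\chi_1(\A_\Phi^{[a,b]},t)$ have real part $(b-a+1)h/2$. The essential case is the Linial arrangement $\A_\Phi^{[1,n]}$. They proved this ``Riemann hypothesis'' in type $A$, and Athanasiadis \cite{ath} proved it in the other classical types. Yoshinaga \cite{yos-worp} found a formula for $\chi_{\quasi}$ in all types. He deduced the ``$h$-shift reduction'' and the ``functional equation'' for quasi-polynomials, and the conjecture for $E_6,E_7,E_8,F_4$ when $\rad(\per)$ divides $n+1$ (see Table \ref{tab:marks} for $\per$). Tamura \cite{tam} completed the proof of the conjecture. He treated $\gcd(n+1,\per)=1$ uniformly, and reduced the remaining exceptional cases to finitely many characteristic polynomials, whose roots he computed.

Less is known about the other constituents. Yoshinaga \cite[\S5.3]{yos-exc} showed that, in the exceptional types and for sufficiently large $n$, the roots of $\chi_r$ lie on the line if $r$ is ``admissible''. That condition excludes all even $r$ in types $E_7$ and $E_8$.

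\subsection{Main results}

We determine exactly which constituents satisfy the ``Riemann hypothesis''.

\begin{theorem}\label{thm:main}
Suppose that $a,b$ satisfy \eqref{eq:range}. Put $m=a+b$, and let $r\in\Z$. Consider the condition
\begin{equation}\label{eq:star}
\Phi\in\{E_7,E_8\},\qquad 4\mid m,\qquad 2\mid r. \tag{$*$}
\end{equation}
\begin{itemize}
\item[(i)] If \eqref{eq:star} does not hold, then all roots of $\chi_r(\A_\Phi^{[a,b]},t)$ are simple and have real part $(b-a+1)h/2$.
\item[(ii)] If \eqref{eq:star} holds, then no root has this real part. More precisely, there is an absolute constant $\varepsilon>0$ such that every root $t$ satisfies
\[
\frac{\varepsilon}{m^6}\leq\left|\Re t-\frac{(b-a+1)h}{2}\right|<\left(\frac{14}{m}\right)^6 .
\]
\end{itemize}
\end{theorem}

The case $r=1$ is the conjecture of Postnikov and Stanley, together with simplicity of the roots. The functional equation of \cite{yos-worp} may interchange two different constituents. The proof shows that this is the only obstruction.

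\begin{corollary}\label{cor:fe}
Assume \eqref{eq:range}. All roots of a constituent $\chi_r(t)=\chi_r(\A_\Phi^{[a,b]},t)$ have real part $(b-a+1)h/2$ if and only if
$\chi_r((b-a+1)h-t)=(-1)^\ell\chi_r(t)$.
\end{corollary}

We also look beyond the range \eqref{eq:range}. The map $x\mapsto-x$ exchanges $[a,b]$ and $[-b,-a]$, so we may assume $a+b\geq0$. Then \eqref{eq:range} fails exactly when $a+b=0$ or $a\geq2$.

\begin{theorem}\label{thm:range}
Let $\Phi$ be simply laced of rank $\ell\geq3$. If $a+b=0$ or $2\leq a<b$, then no constituent of $\chi_{\quasi}(\A_\Phi^{[a,b]},q)$ has all its roots on a vertical line.
\end{theorem}

For these root systems, the two theorems decide the question for all constituents and all intervals with $a<b$. Outside \eqref{eq:range}, we do not treat the other root systems or the intervals with $a=b\geq2$.

\subsection{Outline of the proof}

We move the line to the imaginary axis and write each constituent as $K_m$ applied to a combination of Sylvester waves $w_d$ of the fundamental alcove. Here $K_m$ is a product of averaging operators. If $p\mid m$, then $K_mK_p^{-1}$ keeps roots on the imaginary axis, so it is enough to study $K_p$ for a prime $p$. This step is a form of Tamura's reduction.

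Three problems remain. First, for the even constituents in type $D_\ell$, the shift polynomial that appears has roots off the unit circle, so the usual argument does not apply to it. We extract further averaging operators and use a three-term recurrence. Second, in the exceptional types we show that $K_pw_1$ dominates the other waves of the same parity at a few points. This handles all $m$ and $r$ by a short list of rational inequalities, with no numerical root finding. Third, in types $E_7$ and $E_8$ the wave $w_4$ has the opposite parity, which leads to \eqref{eq:star}. In particular, the proof uses the classification of root systems.

Background is collected in \S\ref{sec:back}, and the wave decomposition is derived in \S\ref{sec:wave}. Theorem \ref{thm:main} is proved in \S\ref{sec:roots} and Theorem \ref{thm:range} in \S\ref{sec:other}.

\section{Background}\label{sec:back}

\subsection{Root systems and characteristic quasi-polynomials}

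Let $c_1,\dots,c_\ell$ be the coefficients of the highest root in the basis of simple roots. Put $c_0=1$ and $\per=\operatorname{lcm}(c_0,\dots,c_\ell)$. We have $c_0+\dots+c_\ell=h$. Sums and products over $i$ run over $0\leq i\leq\ell$.

\begin{table}[htbp]
\centering
{\small
\begin{tabular}{c|l|c|c}
$\Phi$&$c_0,\dots,c_\ell$&$h$&$\per$\\ \hline\hline
$A_\ell$&$1,\dots,1$&$\ell+1$&$1$\\
$B_\ell,C_\ell\ (\ell\geq2)$&$1,1,2,\dots,2$&$2\ell$&$2$\\
$D_\ell\ (\ell\geq4)$&$1,1,1,1,2,\dots,2$&$2\ell-2$&$2$\\
$G_2$&$1,2,3$&$6$&$6$\\
$F_4$&$1,2,2,3,4$&$12$&$12$\\
$E_6$&$1,1,1,2,2,2,3$&$12$&$6$\\
$E_7$&$1,1,2,2,2,3,3,4$&$18$&$12$\\
$E_8$&$1,2,2,3,3,4,4,5,6$&$30$&$60$
\end{tabular}}
\medskip
\caption{Root systems.}\label{tab:marks}
\end{table}

The Ehrhart quasi-polynomial $L(q)$ of the closed fundamental alcove is given by
\[
\sum_{q\geq0}L(q)z^q=\prod_i(1-z^{c_i})^{-1}.
\]
Its constituent on the class of $r$ depends only on $\gcd(r,\per)$ (Suter \cite{sut}; see also \cite[\S3.2]{yos-worp}). The generalized Eulerian polynomial $R_\Phi$ of Lam and Postnikov satisfies
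\begin{equation}\label{eq:lp}
R_\Phi(z)=E(z)\prod_i(1-z^{c_i}),\qquad\text{where } E(z)=\sum_{k\geq0}k^\ell z^k
\end{equation}
(\cite[Theorem 10.1]{lp}). Let $S$ be the shift $(Sf)(q)=f(q-1)$.

\begin{theorem}[Yoshinaga {\cite[\S5]{yos-worp}}]\label{thm:yos}
For $n\geq1$ and $k\geq1$,
\begin{align}
\chi_{\quasi}(\A_\Phi^{[1-k,k]},q)&=(q-kh)^\ell,\label{eq:shi}\\
\chi_{\quasi}(\A_\Phi^{[1,n]},q)&=(R_\Phi(S^{n+1})L)(q),\label{eq:linial}\\
\chi_{\quasi}(\A_\Phi^{[1-k,n+k]},q)&=\chi_{\quasi}(\A_\Phi^{[1,n]},q-kh).\label{eq:shift}
\end{align}
\end{theorem}

Formula \eqref{eq:shi} describes the Shi arrangements, that is, the case $m=1$. Their constituents have the single root $kh=(b-a+1)h/2$, which lies on the line and has multiplicity $\ell$. \emph{The assertions of simplicity in this paper, including the one in Theorem \ref{thm:main} (i), refer to the Linial case $m\geq2$.}

\subsection{Roots on the imaginary axis}

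Call a nonzero polynomial in $\C[s]$ \emph{critical} if all its roots lie on the imaginary axis, and \emph{strictly critical} if they are also simple. The next lemma is the classical argument behind \cite[Lemma 9.13]{ps}, with the spacing of the roots recorded.

\begin{lemma}\label{lem:polya}
Let $f$ be critical of degree $\ell\geq1$. Let $c>0$, $|\omega|=1$ and $\omega\neq1$. Then $g(s)=f(s+c)-\omega f(s-c)$ is strictly critical of degree $\ell$, and any two of its roots are at distance at least $\pi c/\ell$.
\end{lemma}

\begin{proof}
Let $\ii y_1,\dots,\ii y_\ell$ be the roots of $f$. Comparing linear factors gives $|f(s+c)|>|f(s-c)|$ for $\Re s>0$, and the reverse inequality for $\Re s<0$. So $g$ is critical. On the axis,
\[
g(\ii y)=f(\ii y-c)\bigl(e^{\ii\theta(y)}-\omega\bigr)
\]
for a smooth real function $\theta$, and the first factor does not vanish. Logarithmic differentiation gives
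\[
\theta'(y)=\sum_{j=1}^\ell\frac{2c}{c^2+(y-y_j)^2}\in\Bigl(0,\frac{2\ell}{c}\Bigr].
\]
Thus the roots are simple. Between consecutive roots $\theta$ increases by $2\pi$, which gives the bound.
\end{proof}

Write $\partial=d/ds$. Power series in $\partial$ act on $\C[s]$ and commute with each other. For $c>0$ and integers $k,m\geq1$, define
\[
T_c=\frac{\sinh(c\partial/2)}{c\partial/2},\qquad
U_{k,c}=\frac{\sinh(kc\partial/2)}{k\sinh(c\partial/2)},\qquad
K_m=\prod_iT_{mc_i}.
\]
These operators preserve leading terms and parity. They satisfy $T_{kc}=U_{k,c}T_c$ and $U_{2,c}=\cosh(c\partial/2)$.

\begin{corollary}\label{cor:op}
\begin{itemize}
\item[(i)] The operators $T_c$ and $U_{k,c}$ $(k\geq2)$ send critical polynomials to strictly critical polynomials.
\item[(ii)] If $K_pf$ is strictly critical and $p\mid m$, then $K_mf$ is strictly critical.
\end{itemize}
\end{corollary}

\begin{proof}
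We have
\[
U_{k,c}=\frac1k\prod_{\omega^k=1,\ \omega\neq1}(e^{c\partial/2}-\omega e^{-c\partial/2}),
\]
and Lemma \ref{lem:polya} applies to each factor. Since $T_cf=\lim_{k\to\infty}U_{k,c/k}f$, continuity of roots shows that $T_c$ preserves critical polynomials. Strictness follows from $T_c=U_{2,c/2}T_{c/2}$. Part (ii) follows from $K_m=\bigl(\prod_iU_{m/p,\,pc_i}\bigr)K_p$.
\end{proof}

\section{Decomposition into waves}\label{sec:wave}

\subsection{Waves of the fundamental alcove}

Let $H(z)$ be a rational function whose finite poles are $M$-th roots of unity. By the residue theorem, for $q\gg0$ the coefficient of $z^q$ in $H(z)$ is
\begin{equation}\label{eq:res}
\sum_{\zeta^M=1}\zeta^q\Res_{u=0}\,e^{qu}H(\zeta^{-1}e^{-u}).
\end{equation}
We will also use the identity
\begin{equation}\label{eq:symbol}
\Res_{u=0}\,e^{su}\phi(u)\psi(u)=\phi(\partial)\Res_{u=0}\,e^{su}\psi(u),
\end{equation}
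valid for $\phi$ holomorphic and $\psi$ meromorphic at $0$.

\begin{definition}
For a root of unity $\zeta$, put
\[
w_\zeta(s)=\ell!\,c_0\cdots c_\ell\,\Res_{u=0}
\frac{e^{su}}{\prod_i(e^{c_iu/2}-\zeta^{-c_i}e^{-c_iu/2})}.
\]
\end{definition}

These are Sylvester's waves, up to normalization. Indeed, \eqref{eq:res} gives
\[
\ell!\,c_0\cdots c_\ell\,L(q)=\sum_{\zeta^{\per}=1}\zeta^qw_\zeta(q+h/2).
\]
By Suter's result, the function $r\mapsto\sum_\zeta\zeta^rw_\zeta$ is invariant under multiplication of $r$ by units of $\Z/\per\Z$. By Fourier inversion, $w_\zeta$ depends only on the order $d$ of $\zeta$. From now on we write $w_d$ for it.

If $d$ divides no $c_i$, then $w_d=0$. Otherwise, let $\ell_d+1$ be the number of $i$ with $d\mid c_i$. Then \eqref{eq:symbol} gives
\begin{equation}\label{eq:wd}
w_d=\frac{\ell!}{\ell_d!}\,
\prod_{d\mid c_i}T_{c_i}^{-1}\,
\prod_{d\nmid c_i}\frac{c_i}{e^{c_i\partial/2}-\zeta^{-c_i}e^{-c_i\partial/2}}\;s^{\ell_d}.
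\end{equation}
Since $c_0=1$, we have $\deg w_d<\ell$ for $d>1$. For $d=1$ we get
\begin{equation}\label{eq:w1}
K_mw_1=\prod_iU_{m,c_i}\,s^\ell .
\end{equation}

\subsection{A formula for the constituents}

For $m\geq2$, set
\[
F_{m,r}(s)=\chi_r\Bigl(\A_\Phi^{[1,m-1]},\,s+\frac{(m-1)h}{2}\Bigr).
\]
Let $\rho_d(r)$ be the Ramanujan sum, that is, the sum of $\zeta^r$ over the primitive $d$-th roots of unity. It is an integer with $|\rho_d(r)|\leq\varphi(d)$, where $\varphi$ is Euler's function. The following is a reformulation of Tamura's averaging formula \cite{tam}, for which we include a direct proof.

\begin{proposition}\label{prop:formula}
$\displaystyle F_{m,r}=K_m\sum_{d\mid m}\rho_d(r)\,w_d$.
\end{proposition}

\begin{proof}
By \eqref{eq:lp} and \eqref{eq:linial}, for $q\gg0$ the number $\chi_{\quasi}(\A_\Phi^{[1,m-1]},q)$ is the coefficient of $z^q$ in
\[
H(z)=E(z^m)\prod_i\frac{1-z^{mc_i}}{1-z^{c_i}}.
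\]
The product is a polynomial, so \eqref{eq:res} applies with $M=m$. The function $E(e^{-u})=(-d/du)^\ell(1-e^{-u})^{-1}$ has principal part $\ell!\,u^{-\ell-1}$ at $0$. With $s=q-(m-1)h/2$, the residue belonging to $\zeta$ is therefore
\begin{multline*}
\Res_{u=0}\frac{\ell!\,e^{qu}}{(mu)^{\ell+1}}\prod_i\frac{1-e^{-mc_iu}}{1-\zeta^{-c_i}e^{-c_iu}}\\
=\ell!\,\Res_{u=0}\,e^{su}\prod_i\left(\frac{\sinh(mc_iu/2)}{mc_iu/2}\cdot
\frac{c_i}{e^{c_iu/2}-\zeta^{-c_i}e^{-c_iu/2}}\right).
\end{multline*}
By \eqref{eq:symbol}, this equals $K_mw_\zeta(s)$.
\end{proof}

For $m=2$, the same residues give
\begin{equation}\label{eq:m2}
F_{2,r}=\prod_{c_i\text{ even}}\cosh\frac{c_i\partial}{2}\cdot
\Bigl(\prod_{c_i\text{ odd}}\cosh\frac{c_i\partial}{2}
+(-1)^r\prod_{c_i\text{ odd}}\sinh\frac{c_i\partial}{2}\Bigr)s^\ell .
\end{equation}

\section{Location of the roots}\label{sec:roots}

We now prove Theorem \ref{thm:main}. The case $m=1$ was settled by \eqref{eq:shi}, so let $m\geq2$. By \eqref{eq:shift},
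\[
\chi_r\Bigl(\A_\Phi^{[a,b]},\,s+\frac{(b-a+1)h}{2}\Bigr)=F_{m,\,r-(1-a)h}(s).
\]
Since $h$ is even for $E_7$ and $E_8$, this change of residue does not affect \eqref{eq:star}. It is therefore enough to study $F_{m,r}$.

If $\gcd(m,\per)=1$, then $F_{m,r}=K_mw_1$, which is strictly critical by \eqref{eq:w1} and Corollary \ref{cor:op}. This is Tamura's uniform case, and it includes type $A$. We assume from now on that $\gcd(m,\per)>1$.

\subsection{Classical root systems}

Here $m$ is even and $F_{m,r}=K_m(w_1+(-1)^rw_2)$. By Corollary \ref{cor:op} (ii) we may take $m=2$. Formula \eqref{eq:m2} gives the following values of $F_{2,r}$.
\[
\begin{array}{c|c|c}
&r\text{ odd}&r\text{ even}\\ \hline
B_\ell,\ C_\ell&(\cosh\partial)^{\ell-1}s^\ell&(\cosh\partial)^{\ell}s^\ell\\
D_\ell&(\cosh\partial)^{\ell-2}s^\ell&\frac12(\cosh\partial)^{\ell-3}(1+\cosh^2\partial)\,s^\ell
\end{array}
\]
The three pure powers of $\cosh\partial$ give strictly critical polynomials by Corollary \ref{cor:op} (i). The remaining entry involves $1+\cosh^2\partial=\frac14S^{-2}(1+6S^2+S^4)$, and no root of $1+6z^2+z^4$ is on the unit circle.

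\begin{proposition}\label{prop:D}
For $\ell\geq4$, the polynomial $F=(\cosh\partial)^{\ell-3}(1+\cosh^2\partial)\,s^\ell$ is strictly critical.
\end{proposition}

\begin{proof}
For $k\geq1$, put
\[
\phi_k(u)=\frac{\coth^{k-1}u}{\sinh^2u},\qquad G_k(s)=\Res_{u=0}\,e^{su}\phi_k(u).
\]
(Up to scaling, the $G_k$ are the Mittag-Leffler polynomials.) Using $1+\cosh^2u=2\cosh^2u-\sinh^2u$ and \eqref{eq:symbol}, we find
\[
F=\ell!\,\Res_{u=0}\,e^{su}\Bigl(\frac{\sinh u}{u}\Bigr)^{\ell+1}(2\phi_\ell-\phi_{\ell-2})
=\ell!\;T_2^{\ell+1}(2G_\ell-G_{\ell-2}).
\]
By Corollary \ref{cor:op} (i), it suffices to show that $2G_\ell-G_{\ell-2}$ is critical.

We have $\phi_k'=-(k+1)\phi_{k+1}+(k-1)\phi_{k-1}$, where the last term is absent for $k=1$. The derivative of $e^{su}\phi_k(u)$ has residue zero, so
\begin{equation}\label{eq:rec}
G_1=s,\qquad G_2=\frac{s^2}{2},\qquad (k+1)G_{k+1}=sG_k+(k-1)G_{k-1}.
\end{equation}
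In particular, $G_k$ has the parity of $k$.

Let $\Re s>0$. We claim that $G_{k-1}(s)$ and $G_k(s)$ are nonzero and that $\Re(G_k/G_{k-1})>0$ for every $k\geq2$. This is clear for $k=2$. The inductive step follows from
\[
(k+1)\frac{G_{k+1}}{G_k}=s+(k-1)\frac{G_{k-1}}{G_k},
\]
because inversion preserves the open right half-plane. Applying \eqref{eq:rec} with $k=\ell-1$, we obtain
\[
\ell\cdot\frac{2G_\ell-G_{\ell-2}}{G_{\ell-1}}=2s+(\ell-4)\frac{G_{\ell-2}}{G_{\ell-1}} .
\]
Since $\ell\geq4$, the right-hand side has positive real part. Hence $2G_\ell-G_{\ell-2}$ has no root with $\Re s>0$. By parity it has none with $\Re s<0$.
\end{proof}

\subsection{Exceptional root systems}\label{subsec:exc}

Table \ref{tab:waves} lists $K_mw_d$ for all $d>1$ with $w_d\neq0$, and Table \ref{tab:main} lists $K_pw_1$ for the primes $p\mid\per$. Both come from expanding \eqref{eq:wd}. For this it is convenient to put $\sigma_j=\sum_ic_i^j$ and use
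\begin{equation}\label{eq:log}
\log K_m=\frac{m^2\sigma_2}{24}\partial^2-\frac{m^4\sigma_4}{2880}\partial^4
+\frac{m^6\sigma_6}{181440}\partial^6-\frac{m^8\sigma_8}{9676800}\partial^8+\cdots .
\end{equation}
Thus $K_pw_1=\exp(\log K_p-\log K_1)\,s^\ell$.

\begin{example}
For $E_8$ we have $(\sigma_2,\sigma_4,\sigma_6,\sigma_8)=(120,2628,72060,2214948)$. Take $d=3$. The $c_i$ congruent to $0$, $1$ and $2$ modulo $3$ are $(3,3,6)$, $(1,4,4)$ and $(2,2,5)$. The leading coefficient in \eqref{eq:wd} is $\frac{8!}{2!}\cdot\frac{320}{27}=\frac{716800}{3}$. After normalizing the operator in \eqref{eq:wd} to have constant term $1$, its coefficient of $\partial$ vanishes because $1+4+4=2+2+5$. Its coefficient of $\partial^2$ is $-\frac{54}{24}-\frac{66}{6}=-\frac{53}{4}$. Hence $w_3=\frac{716800}{3}(s^2-\frac{53}{2})$, and $K_m$ replaces $s^2$ by $s^2+10m^2$.
\end{example}

\begin{table}[htbp]
\centering
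{\small
\begin{tabular}{c|l}
$\Phi$&$K_mw_d$\\ \hline\hline
$G_2$&$K_mw_2=\frac32,\quad K_mw_3=\frac43$\\ \hline
$F_4$&$K_mw_2=9s^2+\frac{51m^2-81}{2},\quad K_mw_3=\frac{128}{3},\quad K_mw_4=36$\\ \hline
$E_6$&$K_mw_2=\frac{135}{2}(s^2+2m^2-4),\quad K_mw_3=\frac{640}{3}$\\ \hline
$E_7$&$K_mw_2=\frac{945}{2}s(s^2+12m^2-22),\quad K_mw_3=\frac{17920}{3}s,\quad K_mw_4=11340$\\ \hline
$E_8$&$K_mw_2=4725\bigl(s^4+(60m^2-104)s^2+\frac{2781}{10}m^4-1040m^2+\frac{6091}{6}\bigr),$\\
&$K_mw_3=\frac{716800}{3}\bigl(s^2+10m^2-\frac{53}{2}\bigr),\quad K_mw_4=1360800\,s,$\\
&$K_mw_5=\frac{27869184}{5},\quad K_mw_6=3225600$
\end{tabular}}
\medskip
\caption{The waves with $d>1$. The formulae hold for all $m\geq1$.}\label{tab:waves}
\end{table}

\begin{table}[htbp]
\centering
{\small
\begin{tabular}{c|c|l|l}
$\Phi$&$p$&$\D_p$&$M_p(y)$\\ \hline\hline
$G_2$&$2$&$2$&$y+\frac72$\\
&$3$&$2,3$&$y+\frac{28}{3}$\\ \hline
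$F_4$&$2$&$2,4$&$y^2+51y+\frac{341}{2}$\\
&$3$&$2,3,4$&$y^2+136y+\frac{3884}{3}$\\ \hline
$E_6$&$2$&$2$&$y^3+90y^2+\frac{2745}{2}y+1986$\\
&$3$&$2,3$&$y^3+240y^2+10200y+\frac{128968}{3}$\\ \hline
$E_7$&$2$&$2$&$y^3+252y^2+\frac{26145}{2}y+117789$\\
&$3$&$2,3$&$y^3+672y^2+96600y+\frac{7525672}{3}$\\ \hline
$E_8$&$2$&$2$&$y^4+840y^3+166005y^2+7705320y+\frac{79039293}{2}$\\
&$3$&$2,3,6$&$y^4+2240y^3+1221360y^2+\frac{486004960}{3}y+\frac{7377932984}{3}$\\
&$5$&$2,3,5,6$&$y^4+6720y^3+11139408y^2+4553683680y+\frac{1080099666264}{5}$
\end{tabular}}
\medskip
\caption{The polynomials $M_p$, where $K_pw_1=s^eM_p(s^2)$.}\label{tab:main}
\end{table}

Every wave in Table \ref{tab:waves} has the parity of $\ell$, except for $w_4$ in types $E_7$ and $E_8$. For a prime $p\mid\per$, let $\D_p$ be the set of $d>1$ with no prime factor larger than $p$ such that $w_d$ is nonzero and has the parity of $\ell$.

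\begin{proposition}\label{prop:dom}
Let $\Phi$ be exceptional and let $p$ be a prime dividing $\per$. For any real numbers $\lambda_d$ with $|\lambda_d|\leq\varphi(d)$, the polynomial
$K_p\bigl(w_1+\sum_{d\in\D_p}\lambda_dw_d\bigr)$ is strictly critical.
\end{proposition}

\begin{proof}
Write $\ell=2k+e$ with $e\in\{0,1\}$. Write $K_pw_1=s^eM_p(s^2)$ and $K_pw_d=s^ev_{p,d}(s^2)$ for $d\in\D_p$. The polynomial in question is $s^eV(s^2)$, where $V=M_p+\sum_d\lambda_dv_{p,d}$ is real and monic of degree $k$. For real $y$,
\[
|V(y)-M_p(y)|\leq B_p(y):=\sum_{d\in\D_p}\varphi(d)\,|v_{p,d}(y)|.
\]
Table \ref{tab:test} is obtained by substitution in Tables \ref{tab:waves} and \ref{tab:main}. It exhibits points $0=y_1>\dots>y_k$ with $(-1)^{j-1}M_p(y_j)>B_p(y_j)$. So $V(y_j)$ has sign $(-1)^{j-1}$, while $V(y)$ has sign $(-1)^k$ for $y\ll0$. Therefore $V$ has $k$ distinct negative roots, and $s^eV(s^2)$ is strictly critical.
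\end{proof}

\begin{table}[htbp]
\centering
{\footnotesize
\begin{tabular}{c|c|l|l|l}
$\Phi$&$p$&$-y_j$&$(-1)^{j-1}M_p(y_j)\geq$&$B_p(y_j)\leq$\\ \hline\hline
$G_2$&2&0&3&2\\
&3&0&9&5\\ \hline
$F_4$&2&0, 10&170, 239&134, 101\\
&3&0, 50&1294, 3005&347, 419\\ \hline
$E_6$&2&0, 10, 50&1986, 3739, 33361&270, 405, 3105\\
&3&0, 10, 100&42989, 36010, 422989&1372, 697, 6232\\ \hline
$E_7$&2&0, 50, 100&117789, 30836, 330539&12285, 11340, 34965\\
&3&0, 100, 200&2508557, 1431442, 2068557&52582, 18562, 65812\\ \hline
$E_8$&2&0, 10, 100, 500&39, 21, 189, 4811&7, 1, 11, 867\\
&3&0, 100, 500, 1000&2459, 3667, 9298, 178182&104, 116, 434, 3186\\
&5&0, 100, 1000, 2000&216019, 134574, 1081744, 2093715&839, 179, 1568, 7289
\end{tabular}}
\medskip
\caption{Test points. For $E_8$, the last two columns are in units of $10^6$.}\label{tab:test}
\end{table}

Now let $p$ be the largest prime factor of $\gcd(m,\per)$, and put
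\[
P=w_1+\sum_{d\in\D_p,\ d\mid m}\rho_d(r)w_d .
\]
By Proposition \ref{prop:dom} and Corollary \ref{cor:op} (ii),
\begin{equation}\label{eq:KP}
K_{m'}P\text{ is strictly critical for every positive multiple $m'$ of $p$.}
\end{equation}
If $d\mid m$ and $w_d\neq0$, then $d\mid\gcd(m,\per)$. So the only term of Proposition \ref{prop:formula} that can be missing from $K_mP$ is $\rho_4(r)K_mw_4$, in types $E_7$ and $E_8$ with $4\mid m$. We have $\rho_4(r)=0$ for odd $r$, and $\rho_4(r)=2(-1)^{r/2}$ for even $r$. Hence $F_{m,r}=K_mP$ unless \eqref{eq:star} holds. This completes the proof of Theorem \ref{thm:main} (i).

\subsection{The constituents with roots off the line}

Assume \eqref{eq:star}. Write $F=F_{m,r}$ and $F^*=K_mP$. Then
\begin{equation}\label{eq:bad}
F(s)=F^*(s)+\gamma s^{\ell-7},\qquad
\gamma=(-1)^{r/2}\cdot\begin{cases}22680&(\Phi=E_7),\\ 2721600&(\Phi=E_8).\end{cases}
\end{equation}
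The polynomial $F^*$ is real, monic and strictly critical, and has the parity of $\ell$.

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
Let $z$ be a root of $F$. Suppose $\Re z=0$. Then one of $F^*(z)$ and $\gamma z^{\ell-7}$ is real and the other is purely imaginary, so both vanish. This is impossible for $E_7$. For $E_8$ it forces $z=0$, which would be a multiple root of the even polynomial $F^*$. Hence $\Re z\neq0$.

We next prove the upper bound. Since $4\mid m$, the prime $p$ divides $m/2$. So $K_{m/2}P$ is critical by \eqref{eq:KP}, and
\[
F^*=\prod_i\cosh\frac{mc_i\partial}{4}\cdot K_{m/2}P .
\]
Apply the factor with the largest $c_i$ last. Lemma \ref{lem:polya} shows that the roots of $F^*$ are at least $\mu$ apart, where $\mu=\pi m/7$ for $E_7$ and $\mu=3\pi m/16$ for $E_8$.

Let $d_0\leq\dots\leq d_{\ell-1}$ be the distances from $z$ to these roots. Then $d_0\geq|\Re z|$. Also $d_j\geq j\mu/2$, because a closed disc of radius $d_j$ contains $j+1$ of these collinear roots. Finally, $d_{\ell-1}\geq|z|$, because the set of roots is symmetric about $0$. Therefore
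\[
|\gamma||z|^{\ell-7}=|F^*(z)|=d_0\cdots d_{\ell-1}\geq|\Re z|\cdot6!\,(\mu/2)^6\,|z|^{\ell-7}.
\]
This bounds $|\Re z|$ by $\frac{63}{2}\bigl(\frac{14}{\pi m}\bigr)^6$ for $E_7$ and by $3780\bigl(\frac{32}{3\pi m}\bigr)^6$ for $E_8$. Both numbers are less than $(14/m)^6$.

For the lower bound, note that $F=K_mQ$, where $Q$ belongs to a fixed finite set of monic polynomials of degree $\ell$. Hence, uniformly in $r$,
\[
m^{-\ell}F(ms)=K_1\bigl(m^{-\ell}Q(ms)\bigr)\longrightarrow K_1s^\ell\qquad(m\to\infty).
\]
It follows that $|z|=O(m)$, and that $|F'|=O(m^{\ell-1})$ on the segment from $z$ to $-\overline z$. For $E_8$, the constant term of $K_1s^8$ is positive, so $|z|/m$ is also bounded away from $0$ for large $m$. By \eqref{eq:bad} and parity,
\[
2|\gamma||z|^{\ell-7}=|F(-\overline z)-F(z)|\leq|\Re z|\cdot O(m^{\ell-1}).
\]
Thus $m^6|\Re z|$ is bounded below by a positive constant for large $m$. The finitely many remaining polynomials are covered by $\Re z\neq0$.
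\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:fe}]
A real critical polynomial of degree $\ell$ has the parity of $\ell$. So both properties hold when \eqref{eq:star} fails. Under \eqref{eq:star} both fail, by Theorem \ref{thm:main} (ii) and \eqref{eq:bad}.
\end{proof}

\begin{example}
The smallest instance of \eqref{eq:star} is $\A_{E_7}^{[1,3]}$. With $s=t-27$, its constituents are
\[
\begin{array}{ll}
s^7+1260s^5+342720s^3+16988160s&(r\text{ odd}),\\
s^7+1260s^5+343665s^3+17148810s-22680&(r\equiv2\bmod4),\\
s^7+1260s^5+343665s^3+17148810s+22680&(r\equiv0\bmod4).
\end{array}
\]
The functional equation interchanges the last two.
\end{example}

\section{Other intervals}\label{sec:other}

In this section $\Phi$ is simply laced of rank $\ell\geq3$, and $a\leq b$ are arbitrary. Put $I=\{a,\dots,b\}$, $N=b-a+1$ and $s=t-Nh/2$.

\subsection{The leading coefficients}

For $\Psi\subset\Phi^+$, let $n(\Psi)$ be the number of maps $\Psi\to I$ that respect all linear relations among the elements of $\Psi$. By inclusion--exclusion, for $q\gg0$,
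\[
\chi_{\quasi}(\A_\Phi^{[a,b]},q)=\sum_{\Psi\subset\Phi^+}(-1)^{|\Psi|}\,
\#\{x\in Z(\Phi)/qZ(\Phi)\mid(\alpha,x)\in I+q\Z\text{ for all }\alpha\in\Psi\}.
\]
The subsets of rank at least $4$ contribute $O(q^{\ell-4})$. If $\Psi$ has rank $k\leq3$, then the parabolic subsystem $\Phi'=\Phi\cap\operatorname{span}\Psi$ is a product of systems of type $A$. So a maximal independent subset of $\Psi$ is a basis of the root lattice of $\Phi'$, which is a direct summand of the root lattice of $\Phi$. The cardinality belonging to $\Psi$ is therefore $n(\Psi)q^{\ell-k}$ for $q\gg0$.

It follows that, for $k\leq3$, the coefficient of $t^{\ell-k}$ in every constituent is $(-1)^k\sum_{\Phi'}\beta(\Phi')$. Here $\Phi'$ runs over the parabolic subsystems of rank $k$, and
\[
\beta(\Phi')=\sum_{\substack{\Psi\subset\Phi'\cap\Phi^+\\ \operatorname{rank}\Psi=k}}(-1)^{|\Psi|-k}n(\Psi).
\]
The number $\beta(\Phi')$ depends only on $I$ and the type of $\Phi'$, and is multiplicative over components. We have $\beta(A_1)=N$ and $\beta(A_2)=3N^2-\tau$, where $\tau=\#\{(x,y)\in I^2\mid x+y\in I\}$. Define $\delta$ and $\eta$ by
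\[
\beta(A_2)=\tfrac94N^2+\delta,\qquad\beta(A_3)=8N^3+8N\delta+\eta .
\]

\begin{lemma}\label{lem:coef}
Let $\nu_2$ and $\nu_3$ be the numbers of parabolic subsystems of types $A_2$ and $A_3$. There is a constant $\kappa$, depending only on $\Phi$, such that every constituent has the form
\[
s^\ell+\nu_2\delta\,s^{\ell-2}-(\kappa N\delta+\nu_3\eta)\,s^{\ell-3}+\text{\rm lower terms}.
\]
\end{lemma}

\begin{proof}
For $I=\{0,1\}$, formula \eqref{eq:shi} shows that $\beta(A_1),\beta(A_2),\beta(A_3)$ are $2,9,64$, and that the sum in rank $k$ is $\binom{\ell}{k}h^k$. By homogeneity, the values $N,\frac94N^2,8N^3$ would produce the first four coefficients of $(t-Nh/2)^\ell$. Hence every constituent equals
\[
s^\ell+\nu_2\delta\,t^{\ell-2}-\bigl((8\nu_3+\nu')N\delta+\nu_3\eta\bigr)t^{\ell-3}+\text{lower terms},
\]
where $\nu'$ counts the parabolic subsystems of type $A_2\times A_1$. Now substitute $t=s+Nh/2$.
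\end{proof}

\begin{lemma}\label{lem:eta}
Suppose $a\geq1$, and put $J=\max(N-a,0)$. Then $\eta=4\sum_{j=J+1}^{N-1}j(N-j)$.
\end{lemma}

\begin{proof}
We have $\tau=\sum_{j=1}^Jj$. Identify the positive roots of $A_3$ with the edges of the complete graph on $\{1,2,3,4\}$. The subsets of rank $3$ are the connected spanning subgraphs, and $n(\Psi)$ is as follows.
\begin{itemize}
\item Each of the $16$ trees gives $N^3$.
\item Each of the $12$ triangles with a pendant edge gives $N\tau$.
\item Two of the $4$-cycles impose a relation $x+y=z+w$. Each gives $(2N^3+N)/3$.
\item The third $4$-cycle is $\{12,23,34,14\}$. Since $a\geq1$, the conditions $x,y,z,x+y+z\in I$ imply $x+y,y+z\in I$. So the four graphs containing this cycle have the same $n(\Psi)$, and their signed contributions cancel.
\item Each of the four remaining graphs is a pair of triangles sharing the edge $12$, $23$, $34$ or $14$. Summing over the value on that edge gives $\sum_{j=1}^Jj^2$.
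\end{itemize}
Thus $\beta(A_3)=16N^3-12N\tau-\frac23(2N^3+N)+4\sum_{j=1}^Jj^2$. Since $\delta=\frac34N^2-\tau$, we obtain
\[
\eta=\frac23(N^3-N)-4\sum_{j=1}^Jj(N-j).
\]
The lemma follows from $\sum_{j=1}^{N-1}j(N-j)=(N^3-N)/6$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:range}}

The Dynkin diagram contains a path with three vertices, so $\nu_2,\nu_3>0$. For $[a,b]=[1,1]$ we have $\delta=\frac34$ and $\eta=0$, and the coefficient of $s^{\ell-3}$ vanishes by Theorem \ref{thm:main} (i). Hence $\kappa=0$ in Lemma \ref{lem:coef}.

Suppose that some constituent of $\chi_{\quasi}(\A_\Phi^{[a,b]},q)$ has all its roots on a vertical line. Its coefficient of $s^{\ell-1}$ is zero, so the line is $\Re s=0$. The constituent is then a product of factors $s$ and $s^2+y$ with $y>0$. By Lemma \ref{lem:coef}, this forces $\delta\geq0$ and $\eta=0$.

If $a+b=0$, then $\tau=3b^2+3b+1=(3N^2+1)/4$, so $\delta=-\frac14$. If $2\leq a<b$, then $J\leq N-2$, so $\eta>0$ by Lemma \ref{lem:eta}. Each case is a contradiction. \qed

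\begin{thebibliography}{9}

\bibitem{ath}
C. A. Athanasiadis, Extended Linial hyperplane arrangements for root systems and a conjecture of Postnikov and Stanley. \emph{J. Algebraic Combin.} \textbf{10} (1999), 207--225.

\bibitem{ktt}
H. Kamiya, A. Takemura, H. Terao, Periodicity of non-central integral arrangements modulo positive integers. \emph{Ann. Comb.} \textbf{15} (2011), 449--464.

\bibitem{lp}
T. Lam, A. Postnikov, Alcoved polytopes II. arXiv:1202.4015.

\bibitem{ps}
A. Postnikov, R. P. Stanley, Deformations of Coxeter hyperplane arrangements. \emph{J. Combin. Theory Ser. A} \textbf{91} (2000), 544--597.

\bibitem{sut}
R. Suter, The number of lattice points in alcoves and the exponents of the finite Weyl groups. \emph{Math. Comp.} \textbf{67} (1998), 751--758.

\bibitem{tam}
S. Tamura, Postnikov--Stanley Linial arrangement conjecture. arXiv:2012.05634.

\bibitem{yos-worp}
M. Yoshinaga, Worpitzky partitions for root systems and characteristic quasi-polynomials. \emph{Tohoku Math. J.} (2) \textbf{70} (2018), 39--63.

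\bibitem{yos-exc}
M. Yoshinaga, Characteristic polynomials of Linial arrangements for exceptional root systems. \emph{J. Combin. Theory Ser. A} \textbf{157} (2018), 267--286.

\end{thebibliography}

\end{document}
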